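# A Short Proof that Program Transformations Compute the Well-Founded Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Brass, Dix, Freitag and Zukowski (2001) showed that five elementary transformations rewrite every function-free normal logic program into a unique *remainder*, from which the well-founded model can be read off. They also showed that one ordering of the transformations reproduces the alternating fixpoint procedure stage by stage.

We derive both results from a single observation. The Gelfond–Lifschitz operator of a program takes all its values between the set of facts and the set of rule heads, and on this interval no transformation changes the operator. The proof uses three short lemmas. It needs neither unfolding nor any induction on derivations of atoms.

## 1 Introduction

The well-founded semantics (Van Gelder *et al.*, 1991) assigns one partial model to every normal logic program. Two standard ways to compute this model bottom-up are the following:

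- The alternating fixpoint procedure (Van Gelder, 1993) leaves the program unchanged and computes lower and upper bounds in turn.
- The transformation approach simplifies the program until the truth values are visible. It was developed by Brass and Dix (1998; 1999), and given a form in which the program never grows by Brass, Zukowski and Freitag (1997).

Brass, Dix, Freitag and Zukowski (2001), cited below as BDFZ, connect the two. They prove that every exhaustive application of their five transformations ends in the same program, and that this program displays the well-founded model (their Theorems 23 and 24 and Corollary 25). The result they single out as the main one is that a particular ordering yields exactly the bounds of the alternating fixpoint procedure (their Theorem 42).

These results have separate proofs in BDFZ. The first simulates the transformations in a stronger calculus with unfolding and relies on the soundness of that calculus. The second carries explicit descriptions of all intermediate programs through a nested induction.

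In this paper we prove all of these statements in full by one argument. A transformation changes the Gelfond–Lifschitz operator $\Gamma$ only outside an interval that contains all values of $\Gamma$. So the fixpoints of $\Gamma^2$ never change. When one group of transformations is exhausted, $\Gamma$ sends the heads to the facts. When the other group is exhausted, $\Gamma$ sends the facts to the heads. Exhausting the groups in turn gives the alternating fixpoint procedure, and exhausting both gives the well-founded model.

Section 2 fixes notation, and Section 3 recalls the alternating fixpoint procedure. Section 4 contains the three lemmas and the results on the remainder. Section 5 proves the stage-by-stage correspondence. Section 6 discusses earlier work, and Section 7 concludes. No result of BDFZ is used.

## 2 Preliminaries

A rule has the form $A\leftarrow\mathcal B$. Here $A$ is an atom, and $\mathcal B$ is a finite set of literals $B$ or $\mathbf{not}\,B$. We write $pos(\mathcal B)$ and $neg(\mathcal B)$ for the atoms that occur positively and negatively in $\mathcal B$.

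Throughout, $P$ is a finite function-free program, $G=ground(P)$ is its instantiation, and $H$ is its Herbrand base. Both $G$ and $H$ are finite. The letters $Q$ and $R$ denote ground programs with atoms in $H$. For $X\subseteq H$ we put $X^c=H-X$ and $\mathbf{not}\,X=\{\mathbf{not}\,A\mid A\in X\}$. For a set $I$ of literals, ${\sim}I$ is the set of their complements.

The set $heads(Q)$ consists of the heads of the rules of $Q$, and $facts(Q)$ consists of the heads of the rules with empty body. The literals whose truth is visible in $Q$ form the set

$$known(Q)=facts(Q)\cup\mathbf{not}\,heads(Q)^c .$$

A set $X$ is *closed* under an operator $T$ if $T(X)\subseteq X$. A monotone operator on the subsets of $H$ has a least fixpoint $\mathrm{lfp}(T)$ and a greatest fixpoint $\mathrm{gfp}(T)$. The least fixpoint is also the least closed set (Tarski, 1955), and it is reached by iterating $T$ from $\emptyset$.

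We use the original definition of the well-founded model (Van Gelder *et al.*, 1991). Let $I$ be a consistent set of ground literals. A set $\mathcal A\subseteq H$ is *unfounded* w.r.t. $I$ if every rule of $G$ with head in $\mathcal A$ has a body literal in ${\sim}I$ or a positive body atom in $\mathcal A$. Let $W(I)$ consist of the heads of the rules of $G$ whose body is contained in $I$, and of the negations of the atoms in the greatest unfounded set. The *well-founded model* $W_P^*$ is the least fixpoint of $W$.

## 3 The Alternating Fixpoint Procedure

**Definition 1 (Gelfond–Lifschitz Operator (Gelfond & Lifschitz, 1988))**
For $J,X\subseteq H$ let

$$T_{Q,J}(X)=\{A\mid A\leftarrow\mathcal B\in Q,\ pos(\mathcal B)\subseteq X,\ neg(\mathcal B)\cap J=\emptyset\},\qquad \Gamma_Q(J)=\mathrm{lfp}(T_{Q,J}).$$

We say that $J$ *blocks* a rule if it contains one of the rule's negated atoms. A larger $J$ blocks more rules. Hence $\Gamma_Q$ reverses inclusions, and $\Gamma_Q^2=\Gamma_Q\circ\Gamma_Q$ is monotone.

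**Definition 2 (Alternating Fixpoint Procedure)**
The sets $K_i$ and $U_i$, $i\ge0$, are given by

$$K_0=\Gamma_G(H),\qquad U_i=\Gamma_G(K_i),\qquad K_{i+1}=\Gamma_G(U_i).$$

Since $H$ blocks exactly the rules that contain a negative literal, $K_0$ is the least model of the definite rules. So this is the sequence considered in BDFZ.

**Theorem 3 (Extreme Fixpoints (Van Gelder, 1993; Baral & Subrahmanian, 1993))**

$$W_P^*=\mathrm{lfp}(\Gamma_G^2)\ \cup\ \mathbf{not}\,\mathrm{gfp}(\Gamma_G^2)^c .$$

*Proof.* This classical characterization does not involve transformations, and BDFZ use it too in an equivalent form. For completeness, a proof is given in Appendix A. □

## 4 Ground Transformations

**Definition 4 (Transformations (BDFZ))**
We write $Q\mapsto Q'$ if $Q'$ results from $Q$ by one of the following steps.

- **P** (*positive reduction*): remove from one rule a body literal $\mathbf{not}\,B$ with $B\notin heads(Q)$.
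- **S** (*success*): remove from one rule a positive body atom $B\in facts(Q)$.
- **N** (*negative reduction*): delete one rule that has a body literal $\mathbf{not}\,B$ with $B\in facts(Q)$.
- **F** (*failure*): delete one rule that has a positive body atom $B\notin heads(Q)$.
- **L** (*loop detection*): choose a set $\mathcal A$ of atoms that meets $heads(Q)$, such that every rule with head in $\mathcal A$ has a positive body atom in $\mathcal A$. Delete all rules with head in $\mathcal A$.

Let $\sigma$ be a set of these transformations. A program is *$\sigma$-irreducible* if no step from $\sigma$ applies to it. A *$\sigma$-normal form* of $Q$ is a $\sigma$-irreducible program reached from $Q$ by steps from $\sigma$. A *remainder* of $P$ is a normal form of $G$ for all five transformations.

Three properties of a step $Q\mapsto Q'$ are immediate from the definition.

- **(O1)** The number of literal occurrences decreases. So every sequence of steps is finite, and normal forms exist.
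- **(O2)** P and S keep the set of heads and can only add facts. N, F and L keep the set of facts and can only remove heads.
- **(O3)** Every rule deleted by F or L has a positive body atom outside $heads(Q')$.

**Definition 5 (Interval of a Program)**

$$[Q]=\{J\mid facts(Q)\subseteq J\subseteq heads(Q)\}.$$

By (O2), $Q\mapsto Q'$ implies $[Q']\subseteq[Q]$. Moreover, every fact is derivable and every derivable atom is a head. Therefore

$$\Gamma_Q(J)\in[Q]\quad\text{for all }J\subseteq H.\tag{1}$$

The next lemma is the key to both main theorems.

**Lemma 6 (Invariance)**
If $Q\mapsto Q'$, then $\Gamma_{Q'}(J)=\Gamma_Q(J)$ for all $J\in[Q]$. For a step S, F or L, this holds for all $J\subseteq H$.

*Proof.* For P and N, let $J\in[Q]$. The literal $\mathbf{not}\,B$ removed by P has $B\notin J$, and the rule deleted by N is blocked by $J$. In both cases $T_{Q',J}=T_{Q,J}$.

For S, the removed atom $B$ is a fact of both programs. So a set closed under $T_{Q,J}$ or under $T_{Q',J}$ contains $B$. The two operators agree on sets containing $B$, and thus have the same closed sets.

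For F and L, put $X=\Gamma_{Q'}(J)$. Since $Q'\subseteq Q$, we have $X\subseteq\Gamma_Q(J)$. By (O3) and (1), every deleted rule has a positive body atom outside $X$. So $X$ is also closed under $T_{Q,J}$, and $\Gamma_Q(J)\subseteq X$. □

The restriction to the interval is needed. Positive reduction turns $\{p\leftarrow\mathbf{not}\,q\}$ into $\{p\leftarrow\emptyset\}$, and this changes the value of $\Gamma$ at $\{q\}$.

**Lemma 7 (Irreducible Programs)**

(a) If $Q$ is S-irreducible and $J$ contains every atom negated in $Q$, then $\Gamma_Q(J)=facts(Q)$.

(b) If $Q$ is L-irreducible and $J$ contains no atom negated in $Q$, then $\Gamma_Q(J)=heads(Q)$.

*Proof.* (a) A rule with non-empty body is blocked by $J$ or has a positive body atom. Such an atom is not a fact, because S does not apply. So $facts(Q)$ is closed under $T_{Q,J}$, and the claim follows from (1).

(b) Put $X=\Gamma_Q(J)$. No rule is blocked and $X$ is closed, so every rule with head in $X^c$ has a positive body atom in $X^c$. Because L does not apply, $X^c$ contains no head. The claim follows from (1). □

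The condition on $J$ in (a) holds for $J=heads(Q)$ if $Q$ is P-irreducible. The condition in (b) holds for $J=facts(Q)$ if $Q$ is N-irreducible. Thus

$$\Gamma_Q(heads(Q))=facts(Q)\quad\text{if $Q$ is PS-irreducible},\tag{2}$$

$$\Gamma_Q(facts(Q))=heads(Q)\quad\text{if $Q$ is NL-irreducible}.\tag{3}$$

**Theorem 8 (Computation of the Well-Founded Model; BDFZ, Theorem 23)**
Every remainder $R$ of $P$ satisfies $known(R)=W_P^*$.

*Proof.* Let $Q\mapsto Q'$. By (1), both $\Gamma_Q$ and $\Gamma_{Q'}$ take all their values in $[Q]$, and by Lemma 6 they agree on $[Q]$. Hence their squares agree on $[Q]$ and have no fixpoints outside it. So no step changes the set of fixpoints of $\Gamma^2$. In particular, $\Gamma_G^2$ and $\Gamma_R^2$ have the same fixpoints.

By (2) and (3), $\Gamma_R$ exchanges $facts(R)$ and $heads(R)$, so both are fixpoints of $\Gamma_R^2$. By (1), every fixpoint lies between them. Therefore $facts(R)=\mathrm{lfp}(\Gamma_G^2)$ and $heads(R)=\mathrm{gfp}(\Gamma_G^2)$. Now apply Theorem 3. □

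It remains to determine the rules of the remainder. This is a purely syntactic matter, since a normal form can be recovered from its own facts and heads.

**Definition 9 (Reduct)**
For sets $E$ and $D$ of literals, let

$$Q\langle E,D\rangle=\{A\leftarrow(\mathcal B-E)\mid A\leftarrow\mathcal B\in Q,\ \mathcal B\cap D=\emptyset\}.$$

So the literals in $E$ are erased, and the rules that meet $D$ are deleted.

**Lemma 10 (Shape of Normal Forms)**
Let $\sigma$ contain F if it contains L, and let $R$ be a $\sigma$-normal form of $Q$. Let $E$ and $D$ be the unions of the entries of the following table that belong to transformations in $\sigma$.

| | Positive literals | Negative literals |
|---|---|---|
| $E$ | S: $facts(R)$ | P: $\mathbf{not}\,heads(R)^c$ |
| $D$ | F: $heads(R)^c$ | N: $\mathbf{not}\,facts(R)$ |

Then $R=Q\langle E,D\rangle$.

*Proof.* The sets $E$ and $D$ are disjoint because $facts(R)\subseteq heads(R)$. On the way from $Q$ to $R$, facts only appear and heads only disappear. So every removed literal lies in $E$, and hence not in $D$. For the same reason, and by (O3), every deleted rule meets $D$. Thus no step changes the reduct, and $Q\langle E,D\rangle=R\langle E,D\rangle$.

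A body literal of $R$ in $E\cup D$ would allow another step from $\sigma$. So $R\langle E,D\rangle=R$. □

**Theorem 11 (Unique Remainder; BDFZ, Theorem 24)**
The only remainder of $P$ is $G\langle W_P^*,{\sim}W_P^*\rangle$.

*Proof.* Let $R$ be a remainder. For all five transformations, Lemma 10 has $E=known(R)$ and $D={\sim}known(R)$. Apply Theorem 8. □

**Corollary 12 (Confluence; BDFZ, Corollary 25)**
The relation $\mapsto$ is strongly terminating and confluent.

*Proof.* Termination is (O1). Every ground program is its own instantiation, so it has a unique normal form by Theorem 11. Any two sequences of steps from it can be continued to this normal form. □

## 5 Relation to Alternating Fixpoint

We now use (2) and (3) in turn, instead of together.

**Definition 13 (Alternating Strategy (BDFZ))**
Let $\bar K_0$ be an LFS-normal form of $G$. For $i\ge0$, let $\bar U_i$ be an NLF-normal form of $\bar K_i$, and let $\bar K_{i+1}$ be a PS-normal form of $\bar U_i$.

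We allow any choice of normal forms here. Their uniqueness will be a consequence.

**Theorem 14 (Stage-by-Stage Correspondence; BDFZ, Theorem 42)**
For all $i\geq0$ we have $facts(\bar K_i)=K_i$ and $heads(\bar U_i)=U_i$.

*Proof.* The program $\bar K_0$ is S-irreducible and is reached by steps S, F and L only. Lemmas 7(a) and 6 therefore give

$$facts(\bar K_0)=\Gamma_{\bar K_0}(H)=\Gamma_G(H)=K_0 .$$

Intervals shrink along any sequence of steps. So Lemma 6 shows that $\Gamma_Q=\Gamma_G$ on $[Q]$ whenever $G\mapsto^*Q$. For such $Q$ we may thus replace $\Gamma_Q$ by $\Gamma_G$ in (3) and (2). Together with (O2), this gives

$$
\begin{aligned}
heads(\bar U_i)&=\Gamma_G(facts(\bar U_i))=\Gamma_G(facts(\bar K_i)),\\
facts(\bar K_{i+1})&=\Gamma_G(heads(\bar K_{i+1}))=\Gamma_G(heads(\bar U_i)).
\end{aligned}
$$

This is the recursion of Definition 2. □

**Corollary 15 (Uniqueness and Limit; BDFZ, Lemma 40 and Remark 41)**
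The programs of Definition 13 are uniquely determined. With $V=\Gamma_G(\emptyset)$, they are

$$
\bar K_0=G\langle K_0,\,V^c\rangle,\qquad
\bar U_i=\bar K_i\langle\emptyset,\ U_i^c\cup\mathbf{not}\,K_i\rangle,\qquad
\bar K_{i+1}=\bar U_i\langle K_{i+1}\cup\mathbf{not}\,U_i^c,\ \emptyset\rangle .
$$

The sequence $\bar K_0,\bar U_0,\bar K_1,\dots$ is eventually constant, and its final value is the remainder of $P$.

*Proof.* Lemmas 7(b) and 6 give $heads(\bar K_0)=\Gamma_{\bar K_0}(\emptyset)=V$. The other sets of facts and heads are known from Theorem 14 and (O2). Lemma 10 now yields the three formulas. By (O1), the sequence is eventually constant. Its final value is both NLF- and PS-irreducible, so it is the remainder. □

BDFZ also describe $\bar K_0$ through a grounding operator, and their proof of Theorem 42 gives closed formulas for all stages. Neither is needed above. Both are recovered in Appendix B.

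**Example 16 (Shrinking Intervals)**
Let $G$ consist of the rules

$$p.\qquad q\leftarrow\mathbf{not}\,p.\qquad q\leftarrow r.\qquad r\leftarrow q.\qquad s\leftarrow p,\mathbf{not}\,q.\qquad t\leftarrow s,\mathbf{not}\,t.$$

Success removes $p$ from the rule for $s$ and gives $\bar K_0$. Its set of facts is $K_0=\{p\}$. Negative reduction and loop detection delete the rules for $q$ and $r$, leaving the heads $U_0=\{p,s,t\}$. Positive reduction and success then give the remainder

$$p.\qquad s.\qquad t\leftarrow\mathbf{not}\,t.$$

The end points of its interval are $K_1=\{p,s\}$ and $U_1=\{p,s,t\}$, and $\Gamma_G$ exchanges them.

## 6 Discussion

### *The Original Proofs*

For Theorem 8, BDFZ introduce unfolding, deletion of tautologies and deletion of non-minimal rules. They simulate success, failure and loop detection by these operations (their Lemmas 76–79 and Theorem 80). They then invoke the fact, not proved there, that the well-founded semantics is invariant under this stronger calculus. Lemma 6 and the first paragraph of the proof of Theorem 8 replace all of this.

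For Theorem 14, they use their Lemmas 4, 31, 40 and 81–85, followed by a four-part induction with eight inner inductions. That proof must describe every intermediate program, because it compares individual derivations of atoms. Lemma 6 makes the comparison once, for a single step, and afterwards only facts and heads matter.

Two of our ingredients adapt arguments of BDFZ. Lemma 7 is their computation on the remainder, split into two halves that can be used separately. The idea of a reduct that no step changes comes from their proof of Theorem 24. They take the reduct w.r.t. the well-founded model. We take it w.r.t. the normal form itself, so that Lemma 10 needs no semantics and also covers the subsystems.

### *Other Transformation Calculi*

The calculus is studied further by Zukowski (2001) and by Dix, Osorio and Zepeda (2001). Our detailed comparison is with the proofs in BDFZ.

Invariance of the semantics under unfolding goes back to Aravindan and Dung (1995) and Brass and Dix (1999). Alcântara, Cordeiro and Sá (2024) show that a calculus with unfolding preserves partial stable models. We claim no novelty for preservation results of this kind. On their own they do not give Theorem 14, because they say nothing about the intermediate bounds $K_i$ and $U_i$.

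### *Approximations and Grounding*

Reasoning about operators on intervals is central to approximation fixpoint theory (Denecker *et al.*, 2000). In that setting, Denecker and Vennekens (2007) prove that nondeterministic refinements of a partial interpretation are confluent and lead to the well-founded fixpoint. There the operator stays fixed, whereas here the program changes at every step.

The closest relative of Lemma 6 that we know is due to Kaminski and Schaub (2023, Section 2.5). They show that deleting rules that are inapplicable w.r.t. an interval preserves the stable models in that interval. They also show that deleting rules that are inapplicable w.r.t. the well-founded model preserves this model. In Lemma 6 the interval is read off the current program, and literals may be removed as well. Since this interval contains the whole range of $\Gamma$, we never have to prove first that a step agrees with the well-founded model.

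## 7 Conclusion

We have reproved the correctness and confluence of the remainder calculus, and its exact correspondence with the alternating fixpoint procedure. The semantic part of the argument consists of Lemmas 6 and 7: transformations preserve $\Gamma$ between facts and heads, and irreducibility forces $\Gamma$ to map one end of this interval to the other. Lemma 10 then determines the programs themselves. The separate results of BDFZ on Fitting's operator, running times and magic sets are not treated here.

## A Proofs of Section 3

*Proof of Theorem 3.* Write $\Gamma=\Gamma_G$, $K^*=\mathrm{lfp}(\Gamma^2)$ and $U^*=\mathrm{gfp}(\Gamma^2)$. On the fixpoints of $\Gamma^2$, the map $\Gamma$ is an inclusion-reversing involution. So it exchanges $K^*$ and $U^*$.

Write a consistent set of literals as $I=K\cup\mathbf{not}\,U^c$ with $K\subseteq U$. The positive part of $W(I)$ is $T_{G,U}(K)$. A set $X^c$ is unfounded w.r.t. $I$ exactly if $X$ is closed under the operator $T'(X)=T_{G,K}(X\cap U)$. So the greatest unfounded set is $\mathrm{lfp}(T')^c$.

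The operators $T'$ and $T_{G,K}$ agree on the subsets of $U$. If one of them has least fixpoint $U$, then its iterates from $\emptyset$ stay inside $U$, and so the other has least fixpoint $U$ too. Hence

$$W(I)=I\iff T_{G,U}(K)=K\ \text{ and }\ \Gamma(K)=U .$$

The pair $(K^*,U^*)$ satisfies the right-hand side. For any pair $(K,U)$ that does, we have $\Gamma^2(K)=\Gamma(U)\subseteq K$. Therefore $K^*\subseteq K$ and $U=\Gamma(K)\subseteq\Gamma(K^*)=U^*$. So $K^*\cup\mathbf{not}\,(U^*)^c$ is the least fixpoint of $W$. □

## B Supplements to Section 5

**Lemma 17 (Grounding)**
For $Z\subseteq G$ let $\bar T_P(Z)=\{A\leftarrow\mathcal B\in G\mid pos(\mathcal B)\subseteq heads(Z)\}$. Then $\mathrm{lfp}(\bar T_P)$ is the unique LF-normal form of $G$, and $\bar K_0$ is the unique S-normal form of $\mathrm{lfp}(\bar T_P)$.

*Proof.* We have $heads(\bar T_P(Z))=T_{G,\emptyset}(heads(Z))$. Iterating from $\emptyset$ shows that the set of heads of $\mathrm{lfp}(\bar T_P)$ is $V$. So $\mathrm{lfp}(\bar T_P)=G\langle\emptyset,V^c\rangle$.

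By Lemmas 6 and 7(b), any LF-normal form $R$ of $G$ also has the set of heads $V$. So $R=G\langle\emptyset,V^c\rangle$ by Lemma 10.

By Lemmas 6 and 7(a), any S-normal form of $R$ has the set of facts $K_0$. By Lemma 10 it equals $R\langle K_0,\emptyset\rangle=G\langle K_0,V^c\rangle=\bar K_0$. □

**Lemma 18 (Closed Formulas)**
Put $U_{-1}=H$. For all $i\geq0$,

$$
\bar U_i=G\langle K_i\cup\mathbf{not}\,U_{i-1}^c,\ \ U_i^c\cup\mathbf{not}\,K_i\rangle,\qquad
\bar K_{i+1}=G\langle K_{i+1}\cup\mathbf{not}\,U_i^c,\ \ U_i^c\cup\mathbf{not}\,K_i\rangle .
$$

*Proof.* By Theorem 14 and (O2), we have $K_i\subseteq K_{i+1}\subseteq U_{i+1}\subseteq U_i\subseteq V$. If $E\cap D'=\emptyset$, then Definition 9 gives

$$Q\langle E,D\rangle\langle E',D'\rangle=Q\langle E\cup E',D\cup D'\rangle.$$

Substitute the formulas of Corollary 15 into one another. The inclusions above ensure the disjointness condition at each substitution, and reduce the unions to the stated sets. □
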